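# Sharp narrowness and the ideal boundary of extremal domains in Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinar and Mao showed that a domain carrying a positive solution of $\Delta u+f(u)=0$, with $f(t)\ge\lambda t$ and $\lambda$ large, has no conical points of large radius. We find the optimal radius. For every smaller radius we bound the dimension of the set of conical points, and in $\mathbb H^n$ the bound is sharp at each integer dimension. We also construct solutions of the overdetermined problem whose ideal boundary is the whole sphere. These disprove the dimension bound asserted by Espinar and Mao for the full ideal boundary. Finally, we extend their symmetry theorem to arbitrary ideal boundaries.

## 1. Introduction

Let $M^n$, $n\ge2$, be a pinched Hadamard manifold, scaled so that $-k\le K\le-1$. Consider an open set $\Omega\subset M$ carrying a solution of
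$$\Delta u+f(u)=0,\qquad u>0,\qquad f(t)\ge\lambda t\ \text{ for } t>0. \tag{1}$$
For compactly supported $\phi$ we have $\int(|\nabla\phi|^2-\lambda\phi^2)\ge\int u^2|\nabla(\phi/u)|^2$. So (1) implies $\lambda_1(\Omega)\ge\lambda$, where $\lambda_1$ is the bottom of the Dirichlet spectrum.

A connected $C^2$ domain is *$f$-extremal* if $\Delta u+f(u)=0$ has a positive solution $u\in C^2(\overline\Omega)$ with $u=0$ and $\partial_\nu u$ constant on $\partial\Omega$. A point $\xi\in\partial_\infty M$ is *conical of radius $r$* if $\Omega$ contains the closed $r$-neighbourhood of a ray ending at $\xi$. Let $\Lambda_r$ be the set of these points.

Fix $o\in M$. Dimensions are taken in the visual metric $e^{-(\xi|\xi')_o}$, which for $\mathbb H^n$ is equivalent to the round metric. We write $\dim_P$ for packing dimension, so $\dim_H\le\dim_P$, and we put $\dim_P\emptyset=-\infty$.

### Previous results

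Following the Euclidean work of Ros and Sicbaldi [RS], Espinar and Mao [EM, Theorem 2.7] state the following for (1) with $\lambda>(n-1)^2k/4$. (We quote the arXiv version throughout.)

* **(N)** $\Lambda_r=\emptyset$ for $r>R_\lambda$. Here $R_\lambda$, written $c_1/\sqrt\lambda$ in [EM], is the radius of the ball in $\mathbb H^n(-k)$ with first eigenvalue $\lambda$.
* **(D)** $\dim_H\partial_\infty\Omega<n-1$.

Their Conjecture A strengthens (D) to $\dim_H\partial_\infty\Omega\le(n-3)/2$ for $n\ge3$. They also prove:

* **(S)** An unbounded $f$-extremal domain in $\mathbb H^n$ whose ideal boundary lies in that of a hyperplane is symmetric in the hyperplane.

I know of no later improvement of (N). Bonorino–Klaser [BK] and Cavalcante–Espinar–Marín [CEM] give lower bounds for $\dim_H\partial_\infty\Omega$ in the opposite regime, $tf(t)\le\lambda t^2$ with $\lambda\le(n-1)^2/4$. Espinar–Farina–Mazet [EFM] prove analogues of (S) for exterior domains. Dai–Sicbaldi–Zhang [DSZ] construct nonradial exterior domains for $f(t)=t^p-t$, which does not satisfy (1).

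### New results

For $\varepsilon,\kappa>0$, let $g=g_{\varepsilon,\kappa}$ solve
$$g''+\big((\varepsilon-1)\coth t+\tanh t\big)g'+\big(\kappa+\tfrac{\varepsilon^2}4\big)g=0,\qquad g(0)=1,\quad g'(0)=0, \tag{2}$$
and let $R(\varepsilon,\kappa)$ be its first positive zero. Put $b=d(o,\cdot)$ and let $h$ be any number with $\limsup_{x\to\infty}\Delta b\le h$. One may always take $h=(n-1)\sqrt k$, so $h=n-1$ in $\mathbb H^n$.

**Theorem 1.** *Let $\Omega\subset M$ be open with $\lambda_1(\Omega)\ge\lambda$.*

*(a) Suppose $\kappa:=\lambda-h^2/4>0$. For every $\varepsilon>0$,*
$$r>R(\varepsilon,\kappa)\quad\Longrightarrow\quad\dim_P\Lambda_r<h-\varepsilon .$$
*In particular, for every $r>0$,*
$$\dim_P\Lambda_r<h-\min\Big\{\frac\kappa2\log\cosh r,\ \frac1{1+\log\cosh r}\Big\}. \tag{3}$$

*(b) If $\lambda>(n-1)^2k/4$, then $\Lambda_r=\emptyset$ for*
$$r>r_*:=k^{-1/2}R\big(n-1,\ \lambda/k-(n-1)^2/4\big),$$
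*and $r_*<R_\lambda$.*

*(c) Let $M=\mathbb H^n$, $\kappa>0$, $m\in\{0,\dots,n-2\}$ and $\varepsilon=n-1-m$. The tube of radius $R(\varepsilon,\kappa)$ about a totally geodesic $\mathbb H^{m+1}$ carries a solution of (1) with $f(t)=\lambda t$ and $\lambda=\kappa+(n-1)^2/4$. It has $\dim_H\Lambda_r=m$ for all $r<R(\varepsilon,\kappa)$. For $m=0$ it is $f$-extremal.*

Thus (b) is the optimal form of (N), and (a) is sharp at each integer dimension. I do not claim sharpness at other dimensions. By (3), the set of all conical points has zero $h$-dimensional Hausdorff measure.

In a rank-one symmetric space one can take $h^2/4=\lambda_1(M)$, so the threshold on $\lambda$ is also optimal. For $\mathbb{CH}^N$ it is $N^2$, whereas (N) requires $\lambda>(2N-1)^2$.

The next theorem shows that no such bound holds for the whole ideal boundary. *Bounded geometry* means positive injectivity radius and bounds on the curvature and each of its covariant derivatives.

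**Theorem 2.** *Let $M^n$, $n\ge2$, be any complete connected manifold of bounded geometry, and let $\lambda>0$. For all small $\tau>0$ there is an $f$-extremal domain $\Omega\subset M$, with $0<u<1$, for the Lipschitz function*
$$f(t)=\max\{\tau^{-2}(1-t),\ \lambda t\}.$$
*Its complement is a nonempty, locally finite, disjoint union of closed topological balls of diameter at most $6\tau$. If $M$ is a Hadamard manifold, then $\partial_\infty\Omega=\partial_\infty M$.*

So (D) and Conjecture A are false in $\mathbb H^n$ for every $\lambda$, even for bounded solutions of the overdetermined problem. The argument for (D) in [EM] assumes that an interior point of $\partial_\infty\Omega$ is the centre of a horoball contained in $\Omega$, and this need not hold. Theorem 1(a) is a valid replacement.

For the last result, $b_\xi$ denotes a Busemann function decreasing towards $\xi$.

**Theorem 3.** *Let $\Omega\subset\mathbb H^n$ be an unbounded $f$-extremal domain with $f\in C^1$, and extend $u$ by zero. If $b_\xi(q)\le b_\xi(p)$ for all $\xi\in\partial_\infty\Omega$, then $u(q)\ge u(p)$.*

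*If also $f(t)\ge\lambda t$ with $\lambda>(n-1)^2/4$, then every $p\in\Omega$ satisfies*
$$\cosh d\big(p,\operatorname{conv}\partial_\infty\Omega\big)<e^{R_\lambda}.$$

Taking $p$ and $q$ to be mirror images recovers (S) for this equation. The second statement confines $\Omega$ to an explicit neighbourhood of the convex hull of its ideal boundary in every dimension; [EM] obtain cylindrical boundedness only for strip-like ends in $\mathbb H^2$. Theorem 3 is a short deduction from their reflection argument. Theorems 1 and 2 are the main results.

## 2. The model equation

The solution of (2) is the smooth even function
$$g(t)={}_2F_1\big(\tfrac\varepsilon4+\tfrac i2\sqrt\kappa,\ \tfrac\varepsilon4-\tfrac i2\sqrt\kappa;\ \tfrac\varepsilon2;\ -\sinh^2t\big).$$
The coefficient of $g'$ in (2) tends to $\varepsilon$, and $\kappa>0$, so $g$ oscillates. Its first zero $R$ is simple and hence continuous in $(\varepsilon,\kappa)$.

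Put $\mu=\kappa+\varepsilon^2/4$ and $w=\sinh^{\varepsilon-1}t\cosh t$. Then $-wg'=\mu\int_0^twg$. Therefore $g$ decreases on $[0,R]$, and there
$$-g'\ge(\mu/\varepsilon)\,g\tanh t. \tag{4}$$

**Lemma 4.**

1. *The function $G=-gg'\coth t$ is smooth, nonnegative and nonincreasing on $[0,R]$. It satisfies $G(R)=0$ and $G'\tanh t+\varepsilon G=\mu g^2-g'^2$.*
2. *$R(\varepsilon,\kappa)$ is nondecreasing in $\varepsilon$.*
3. *If $L=\log\cosh r$ and $\varepsilon=\min\{\kappa L/2,\,1/(1+L)\}$, then $R(\varepsilon,\kappa)<r$.*

*Proof.* 1. The identity follows from (2). By (4), $\varepsilon G\ge\mu g^2$, so $G'\le0$.

2. The function $y=-g'/g-\frac\varepsilon2\tanh t$ tends to $+\infty$ as $t\uparrow R$ and satisfies
$$y'=y^2+\kappa-\frac{(\varepsilon-1)y}{\sinh t\cosh t}-\frac{\varepsilon^2}{4\cosh^2t},\qquad y(0)=0,\quad y'(0)=\frac\kappa\varepsilon-\frac\varepsilon4 .$$
If $\varepsilon_1<\varepsilon_2$, then $y_2<y_1$ for small $t>0$. At a first crossing we would have
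$$y_2'-y_1'=-\frac{\varepsilon_2-\varepsilon_1}{\sinh t\cosh t}\Big(y_1+\frac{\varepsilon_1+\varepsilon_2}4\tanh t\Big)<0,$$
because $y_1+\frac{\varepsilon_1}2\tanh t=-g_1'/g_1>0$. This is impossible, so $y_2$ cannot blow up before $y_1$.

3. Suppose $R\ge r$. Consider the probability measure $d\nu=d(\sinh^\varepsilon t)/\sinh^\varepsilon r$ on $[0,r]$ and the function $\psi=1-L^{-1}\log\cosh t$. Since $-(w\psi')'=\varepsilon w/L$, the Rayleigh principle and Cauchy–Schwarz give
$$\kappa<\mu\le\frac{\int\psi'^2d\nu}{\int\psi^2d\nu}=\frac\varepsilon L\,\frac{\int\psi\,d\nu}{\int\psi^2d\nu}\le\frac{\kappa}{2\int\psi\,d\nu}.$$
On the other hand, integrate by parts, substitute $Lx=\log\cosh t$, and use Jensen's inequality:
$$\int\psi\,d\nu=\int_0^1\Big(\frac{e^{2Lx}-1}{e^{2L}-1}\Big)^{\varepsilon/2}dx\ge\int_0^1\big(xe^{-2L(1-x)}\big)^{\varepsilon/2}dx\ge e^{-\varepsilon(1+L)/2}>\frac12 .$$
This is a contradiction. ∎

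## 3. Proof of Theorem 1

We use an exponential weight, as in Brooks' bound for the spectrum by volume growth [Br]. We multiply it by the model profile $g$, evaluated at the distance to a geodesic cone.

**Proposition 5.** *Let $\varepsilon_0,\kappa>0$. If $r>R(\varepsilon_0,\kappa)$ and $\dim_P\Lambda_r>h-\varepsilon_0$, then $\lambda_1(\Omega)\le\kappa+h^2/4$.*

*Proof.* **Step 1: the cone.** Fix $r'$ with $R(\varepsilon_0,\kappa)<r'<r$, and let $\gamma_\xi$ be the ray from $o$ to $\xi$. Asymptotic rays approach each other, so $\Lambda_r$ is covered by the compact sets
$$E_j=\{\xi:\ B(\gamma_\xi(t),r')\subset\Omega\text{ for all }t\ge j\},\qquad j\in\mathbb N .$$
Hence some nonempty $E=E_j$ has upper box dimension greater than $h-\varepsilon_0$. Let $C$ be the union of the rays $\gamma_\xi$, $\xi\in E$, and put $\rho=d(\cdot,C)$.

Let $\delta$ be the infimum of those $s$ for which $\int_{\{\rho<a\}}e^{-sb}<\infty$. It does not depend on $a>0$. Indeed, by volume comparison it is the critical exponent of $\sum e^{-sb(z)}$, summed over a maximal $1$-separated subset of $C$. Since $C$ is unbounded and $\limsup\Delta b\le h$, we have $0\le\delta\le h$.

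If $(\xi|\xi')_o\le t$, then $d(\gamma_\xi(t+1),\gamma_{\xi'}(t+1))\ge2$, because Gromov products increase along rays. So an $e^{-t}$-separated subset of $E$ gives equally many disjoint unit balls centred on $C\cap\{b=t+1\}$. Thus $\delta$ is at least the upper box dimension of $E$, and $\delta>h-\varepsilon_0$.

**Step 2: an angle estimate.** We claim that almost everywhere
$$c:=\langle\nabla\rho,\nabla b\rangle\ge\tanh\rho. \tag{5}$$
On $C$ both sides vanish almost everywhere. Let $x\notin C$ be a point of differentiability of $\rho$. Let $\gamma_\xi\subset C$ be a nearest ray, and let $\beta$ be the unit-speed geodesic from $o$ to $x$.

Since $K\le-1$ and $\gamma_\xi$ is convex, Hessian comparison shows that $S(t)=\sinh d(\beta(t),\gamma_\xi)$ satisfies $S''\ge S$ weakly. As $S(0)=0$, this gives $S'\ge S\coth t\ge S$. Now $\sinh\rho(\beta(t))\le S(t)$, with equality at $t=b(x)$. Comparing left derivatives there gives $c\cosh\rho\ge\sinh\rho$, which is (5).

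**Step 3: the test function.** Choose $\varepsilon\in(h-\delta,\varepsilon_0]$ and $\eta>0$ with $h-\delta+\eta<\varepsilon$. Let $g,G,\mu,R$ correspond to $(\varepsilon,\kappa)$, and extend $g$ and $G$ by zero beyond $R$. By Lemma 4, $R<r'$.

For large $T$, put $p=\delta-\eta$ on $[0,T]$ and $p=\delta+\eta$ on $(T,\infty)$. Let $\chi=\exp(-\int_0^bp)$. Fix $b_0\ge j+r'$, independent of $T$, such that $\Delta b-p(b)\le\varepsilon$ where $b\ge b_0$. Let $\zeta$ be a fixed cutoff equal to $0$ where $b\le b_0$ and to $1$ where $b\ge b_0+1$. Set
$$\phi=\zeta\chi^{1/2}g(\rho),\qquad d\nu=\zeta^2\chi\,\mathbf 1_{\{\rho<R\}}\,d\mathrm{vol}.$$

By the definition of $\delta$, the measure $\nu$ is finite, and $\|\phi\|_2^2=\int g^2d\nu\to\infty$ as $T\to\infty$. By the definition of $E_j$, the support of $\phi$ lies in $\Omega$. Cutting off at infinity shows that $\phi\in H^1_0(\Omega)$. Below, $O(1)$ denotes terms involving $\nabla\zeta$, which are bounded independently of $T$.

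Let $W=G+\frac\delta2g^2\ge0$. The locally Lipschitz field $\zeta^2\chi W(\rho)\nabla b$ and its divergence are integrable. So the divergence has integral zero, which gives
$$-\int(G'+\delta gg')\,c\,d\nu=\int(\Delta b-p)W\,d\nu+O(1)\le\varepsilon\int\big(G+\tfrac\delta2g^2\big)d\nu+O(1).$$
By (5) and Lemma 4, $G'c+\varepsilon G\le G'\tanh\rho+\varepsilon G=\mu g^2-g'^2$. Therefore
$$\int(g'^2-\delta gg'c)\,d\nu\le\Big(\mu+\frac{\varepsilon\delta}2\Big)\int g^2d\nu+O(1).$$
Hence the field $X=g'\nabla\rho-\frac\delta2g\nabla b$ satisfies
$$\int|X|^2d\nu\le\Big(\kappa+\frac{(\varepsilon+\delta)^2}4\Big)\|\phi\|_2^2+O(1).$$
Since $|p-\delta|=\eta$, we also have
$$\|\nabla\phi\|_2\le\|X\|_{L^2(\nu)}+\tfrac\eta2\|\phi\|_2+O(1).$$
Let $T\to\infty$, then $\eta\to0$, then $\varepsilon\downarrow h-\delta$. This gives $\lambda_1(\Omega)\le\kappa+h^2/4$. ∎

**Proof of (a).** By continuity, choose $\varepsilon_0>\varepsilon$ and $0<\kappa'<\kappa$ with $r>R(\varepsilon_0,\kappa')$. Since $\lambda_1(\Omega)>\kappa'+h^2/4$, Proposition 5 gives $\dim_P\Lambda_r\le h-\varepsilon_0<h-\varepsilon$. Part 3 of Lemma 4 then gives (3). ∎

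**Proof of (b).** Rescale so that $-1\le K<0$, and put $\kappa=\lambda-(n-1)^2/4$. Suppose that $\Omega$ contains the $r$-neighbourhood of $\gamma([0,\infty))$, where $\gamma$ is a complete geodesic and $r>R(n-1,\kappa)$. Choose $0<\kappa'<\kappa$ with $R:=R(n-1,\kappa')<r$.

For $\rho=d(\cdot,\gamma)$, Riccati comparison gives $\Delta\rho\le(n-2)\coth\rho+\tanh\rho$. So $v=g_{n-1,\kappa'}(\rho)$ satisfies $\Delta v\ge-\lambda'v$ on $\{\rho<R\}$, where $\lambda'=\kappa'+(n-1)^2/4<\lambda$. Extend $v$ by zero.

Let $\pi:M\to\gamma\cong\mathbb R$ be the nearest-point projection, which is $1$-Lipschitz. Let $\zeta$ be the piecewise linear function of $\pi$ that is supported in $[T,4T]$ and equals $1$ on $[2T,3T]$. Integration by parts gives
$$\int|\nabla(\zeta v)|^2\le\lambda'\int\zeta^2v^2+\int|\nabla\zeta|^2v^2 .$$
By volume comparison, the last term is $O(1/T)$, while $\int\zeta^2v^2\to\infty$. Thus $\lambda_1(\Omega)\le\lambda'$, a contradiction.

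In $\mathbb H^n$, the function $g_{n-1,\kappa}(\rho)$ is a positive $\lambda$-eigenfunction on the ball $B(\gamma(0),r_*)$, and it does not vanish identically on the boundary. By Green's identity this ball has first eigenvalue greater than $\lambda$. So $r_*<R_\lambda$. ∎

**Proof of (c).** Let $\rho=d(\cdot,\mathbb H^{m+1})$ and $\xi\in\partial_\infty\mathbb H^{m+1}$. Then
$$\Delta\rho=(\varepsilon-1)\coth\rho+(m+1)\tanh\rho,\qquad\Delta b_\xi=n-1,\qquad\langle\nabla\rho,\nabla b_\xi\rangle=\tanh\rho .$$
By (2), the function $u=e^{-mb_\xi/2}g_{\varepsilon,\kappa}(\rho)$ satisfies
$$-\Delta u=\Big(\kappa+\frac{\varepsilon^2}4+\frac{m(n-1)}2-\frac{m^2}4\Big)u=\lambda u .$$
It is positive in the tube and zero on its boundary. For $r<R(\varepsilon,\kappa)$ we have $\Lambda_r=\partial_\infty\mathbb H^{m+1}=S^m$. If $m=0$, then $u$ depends only on $\rho$, so its normal derivative is constant. ∎

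## 4. Proof of Theorem 2

We minimize a capacity over the shapes of many small holes. We then maximize a reduced energy over their number, positions and sizes. The first step is a Lyapunov–Schmidt reduction in the spirit of Pacard–Sicbaldi [PS]. The second is inspired by the many-spike construction of Ao–Wei–Zeng [AWZ]. All estimates will be independent of the number of holes.

Multiply the metric by $\tau^{-2}$. As $\tau\to0$, the metric in normal coordinates converges smoothly on bounded sets to the Euclidean metric, uniformly in the centre.

### 4.1 Capacity

Give $H^1(M)$ the norm $\|v\|^2=\int(|\nabla v|^2+v^2)$. For a compact set $H$ with $C^{2,1/2}$ boundary, let $v_H$ minimize this norm subject to $v=1$ on $H$. Put $\operatorname{Cap}H=\|v_H\|^2$.

Then $0\le v_H\le1$, $\Delta v_H=v_H$ off $H$, and $v_H$ increases with $H$. Moreover $\mu_H=(1-\Delta)v_H$ is a positive measure on $H$, of mass
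$$\operatorname{Cap}H=|H|+\int_{\partial H}|\nabla v_H|.$$
If $\partial H$ moves outwards with normal velocity $V$, Hadamard's formula reads
$$(\operatorname{Cap}H)^{\boldsymbol\cdot}=\int_{\partial H}|\nabla v_H|^2V. \tag{6}$$

For disjoint $H$ and $H_0$ we have
$$1-2\max_{H_0}v_H\ \le\ \frac{\operatorname{Cap}(H\cup H_0)-\operatorname{Cap}H}{\operatorname{Cap}H_0}\ \le\ 1-\min_{H_0}v_H. \tag{7}$$
The lower bound follows by expanding $\|v_{H\cup H_0}-v_H-v_{H_0}\|^2\ge0$. For the upper bound, put $\mu=\mu_{H\cup H_0}$. The numerator equals $\int_{H_0}(1-v_H)\,d\mu$, and $\mu(H_0)\le\int v_{H_0}\,d\mu=\operatorname{Cap}H_0$.

### 4.2 One Euclidean ball

The decaying radial solution of $\Delta Y=Y$ in $\mathbb R^n\setminus\{0\}$ is
$$Y(r)=\int_1^\infty e^{-rt}(t^2-1)^{(n-3)/2}\,dt .$$
It is strictly log-convex, so $s=-Y'/Y$ is positive and strictly decreasing.

Let $\omega=|S^{n-1}|$, and let $\operatorname{cap}(\rho)$ be the capacity of the Euclidean ball $B_\rho$. By (6), $\operatorname{cap}'(\rho)=\omega\rho^{n-1}s(\rho)^2$. Hence
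$$P(\rho):=\operatorname{cap}(1)+s(1)^2\,\omega\,\frac{\rho^n-1}n\ \ge\ \operatorname{cap}(\rho),\quad\text{with equality only at }\rho=1. \tag{8}$$

For a function $\psi$ on $S^{n-1}$, let $w$ be the unique bounded solution of $\Delta w=w$ outside $B_\rho$ with $w(\rho\theta)=\psi(\theta)$. Put $\mathcal N_\rho\psi=-w_r|_{r=\rho}$. On spherical harmonics of degree $l$, this operator has eigenvalue
$$m_l=\min_{a(\rho)=1}\int_\rho^\infty\Big(a'^2+a^2+\frac{l(l+n-2)}{r^2}a^2\Big)\Big(\frac r\rho\Big)^{n-1}dr,$$
which increases strictly with $l$. The solution $Y'(r)\theta_1$ shows that $m_1=-Y''(\rho)/Y'(\rho)$.

Let $\Pi$ be the projection onto harmonics of degree at least $2$. Consider
$$A_\rho=2\rho\,s(\rho)^2(\mathcal N_\rho-m_1):\ \Pi C^{2,1/2}(S^{n-1})\to\Pi C^{1,1/2}(S^{n-1}).$$
By Schauder theory for the Neumann problem, $\mathcal N_\rho$ is an isomorphism between these spaces. So $A_\rho$ is Fredholm of index zero. It is injective because $m_l>m_1$ for $l\ge2$. Thus $A_\rho$ is invertible, uniformly for $\rho\in[\frac12,2]$.

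### 4.3 Choosing the shapes

Write the volume form in polar coordinates at $x$ as $J(r,\theta)\,dr\,d\theta$. Take $\rho\in[\frac12,2]$ and a function $\varphi\in\Pi C^{2,1/2}$ on the unit sphere of $T_xM$, with $\|\varphi\|\le\sigma$. Define the hole
$$H(x,\rho,\varphi)=\{\exp_x(r\theta):0\le r\le r_\varphi(\theta)\},\qquad\int_0^{r_\varphi(\theta)}J\,dr=\rho^n\Big(\frac1n+\varphi(\theta)\Big).$$
Its volume is exactly $\omega\rho^n/n$. For small $\sigma$ and $\tau$ it contains $B(x,\frac14)$ and lies in $B(x,3)$.

A *configuration* is a finite set $Z=\{(x_i,\rho_i)\}$ with $\rho_i\in[\frac12,2]$ and $d(x_i,x_j)\ge L$ for $i\ne j$. The constant $L\ge10$ is fixed below. For shapes $\varphi=(\varphi_i)$ with $\|\varphi\|:=\max_i\|\varphi_i\|\le\sigma$, let $H(Z,\varphi)$ be the union of the holes $H_i=H(x_i,\rho_i,\varphi_i)$. Let $v=v_{Z,\varphi}$ be its potential. Let $q_i(\theta)$ be the exterior value of $|\nabla v|^2$ at the point of $\partial H_i$ in direction $\theta$.

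In normal coordinates at $x_i$, pull back by
$$r\theta\mapsto\big(r+\zeta(r)(r_{\varphi_i}(\theta)-\rho_i)\big)\theta,\qquad r\ge\rho_i, \tag{9}$$
where $\zeta=1$ on $[0,3]$ and $\zeta=0$ on $[4,\infty)$. This gives a uniquely solvable linear Dirichlet problem on a domain independent of $\varphi$. Small changes of $Z$ can be pulled back in the same way. So $q_i\in C^{1,1/2}$ and the capacity depend smoothly on $(Z,\varphi)$. By (6),
$$D_\varphi\operatorname{Cap}H(Z,\varphi)[\psi]=\sum_i\rho_i^n\int q_i\psi_i\,d\theta. \tag{10}$$

**Lemma 6.** *As $\sigma,\tau,1/L\to0$, uniformly in $Z$, $\varphi$ and $i$,*
$$\|q_i-s(\rho_i)^2\|_{C^{1,1/2}}=o(1),\qquad\|D_\varphi q_i[\psi]-A_{\rho_i}\psi_i\|_{C^{1,1/2}}=o(1)\|\psi\|.$$
*When $\sigma,\tau,1/L$ are small, $\operatorname{Cap}H(Z,\varphi)$ is convex in $\varphi$.*

*Proof.* It suffices to argue along sequences with $\rho_i\to\rho$. Under (9), the metric converges to the Euclidean metric in $C^{1,1/2}_{\rm loc}(\{r\ge\rho\})$, and the other holes leave every bounded set. Since $0\le v\le1$, Schauder estimates give subsequential $C^2_{\rm loc}$ limits. Each limit is a bounded exterior solution with boundary value $1$, so it equals $Y/Y(\rho)$. Schauder estimates for the difference give convergence in $C^{2,1/2}_{\rm loc}$. This proves the first estimate.

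Now let $\|\psi\|=1$, and let $w$ be the derivative of $v$ in direction $\psi$ at fixed points of $M$. Then $\Delta w=w$ off the holes. On $\partial H_i$,
$$w=-v_r\dot r,\qquad \dot r=\rho_i^n\psi_i/J=(1+o(1))\rho_i\psi_i. \tag{11}$$
By the maximum principle, $w$ is bounded independently of the number of holes.

The derivative $\dot v=w+\zeta\dot rv_r$ of the pulled-back potential is therefore bounded, and it vanishes at $r=\rho_i$. It solves the differentiated pulled-back equation. Let $\dot v^0$ be the corresponding function for a single Euclidean ball and the same $\psi_i$. The coefficients of the two equations differ by $o(1)$ in $C^{0,1/2}_{\rm loc}$. By the convergence just proved, so do their right-hand sides. Every limit of $\dot v-\dot v^0$ is thus a bounded exterior solution with zero boundary values, hence zero. Schauder estimates give $\dot v-\dot v^0\to0$ in $C^{2,1/2}_{\rm loc}$.

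So $\dot q_i$ differs from its Euclidean value by $o(1)$ in $C^{1,1/2}$. In general,
$$\dot q_i=2\langle\nabla v,\nabla w\rangle+\dot r\,\partial_r|\nabla v|^2. \tag{12}$$
For the Euclidean ball this equals $2\rho s^2\mathcal N_\rho\psi_i-2\rho s^2m_1\psi_i=A_\rho\psi_i$. This proves the second estimate.

For convexity, note that the normal velocity is $w/|\nabla v|$. Differentiate (10), insert (12), and apply Green's formula:
$$D^2_\varphi\operatorname{Cap}[\psi,\psi]=2\int_{M\setminus H}(|\nabla w|^2+w^2)+\sum_i\int_{\partial H_i}\frac{\partial_r|\nabla v|^2}{|v_r|\,|\nabla v|}\,w^2. \tag{13}$$
The boundary coefficient is $-2m_1(\rho_i)+o(1)$.

For a fixed large $\ell$ and all $\rho\in[\frac12,2]$, separation of variables gives the Euclidean inequality
$$\int_{\rho<r<\ell}(|\nabla w|^2+w^2)\ge\frac{m_1+m_2}2\int_{r=\rho}(\Pi w)^2 .$$
Indeed, the minimum defining $m_l$, truncated at $\ell$, increases with $l$, and for $l=2$ it tends to $m_2$ as $\ell\to\infty$.

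By (11) and $\Pi\psi_i=\psi_i$, we have $\int(\Pi w)^2=(1-o(1))\int w^2$ on each $\partial H_i$. The regions $B(x_i,\ell)\setminus H_i$ are disjoint and $(1+o(1))$-bi-Lipschitz to Euclidean annuli. Hence (13) is at least
$$\sum_i\big(m_2(\rho_i)-m_1(\rho_i)-o(1)\big)\int_{\partial H_i}w^2\ \ge0.\qquad∎$$

Put $F(\varphi)=(\Pi q_i)_i$ and $A=\operatorname{diag}(A_{\rho_i})$. Fix $\sigma$ small, then $L$ large, and take $\tau$ small. By Lemma 6 we may assume that the capacity is convex, that $\|I-A^{-1}DF\|\le\frac12$ on $\{\|\varphi\|\le\sigma\}$, and that $\|A^{-1}F(0)\|\le\sigma/4$.

Then $\varphi\mapsto\varphi-A^{-1}F(\varphi)$ is a contraction of this ball. So $F$ has a unique zero $\varphi(Z)$ there, and
$$\|\varphi(Z)\|\le2\|A^{-1}F(0)\|\le\sigma/2 .$$
It is smooth in $Z$ by the implicit function theorem. By (10) and convexity,
$$\mathcal C(Z):=\operatorname{Cap}H(Z,\varphi(Z))=\min_{\|\varphi\|\le\sigma}\operatorname{Cap}H(Z,\varphi). \tag{14}$$

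We record three facts, all uniform in the configuration and the shapes.

* **(F1)** As $\tau\to0$, both $\operatorname{Cap}H(x,\rho,0)$ and $\mathcal C(\{(x,\rho)\})$ tend to $\operatorname{cap}(\rho)$. For a single hole, Lemma 6 applies with arbitrarily large separation, so $\varphi(Z)\to0$. Now use $\operatorname{Cap}H=|H|+\int_{\partial H}|\nabla v|$.
* **(F2)** For each $\ell$ there is $c(\ell)>0$ such that $v_{Z,\varphi}\ge c(\ell)$ on every $B(x_i,\ell)$, for small $\tau$. Indeed, $v$ dominates the potential of $\overline B(x_i,\frac14)$, which converges to $\min\{1,Y/Y(\frac14)\}$.
* **(F3)** For each $\eta>0$ there is $\ell$ such that, for small $\tau$, $v_{Z,\varphi}\le\eta$ at points at distance at least $\ell$ from all centres. Otherwise a limit would be a nonzero bounded solution of $\Delta v=v$ on $\mathbb R^n$.

### 4.4 Choosing the holes

Using (8), fix $\vartheta>0$ with
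$$2\vartheta<\min\big\{P(\tfrac12)-\operatorname{cap}(\tfrac12),\ \ P(2)-\operatorname{cap}(2),\ \ c(L+3)\operatorname{cap}(\tfrac12)\big\}.$$
Let $Q\subset M$ be compact. Among all configurations with centres in $Q$, including the empty one, choose $Z$ maximizing
$$\Phi(Z)=\mathcal C(Z)-\sum_i\big(P(\rho_i)-\vartheta\big).$$
A maximizer exists because the number of holes is bounded and $\Phi$ is continuous. Below, $\tau$ is small independently of $Q$.

**The constraints on radii and separation are inactive.** Let $Z'$ be $Z$ with the $i$-th hole removed, and let $v'=v_{Z',\varphi(Z')}$. In (14) for $Z$, use the shapes $\varphi(Z')$ together with $\varphi_i=0$. Maximality, (7) and (F1) give
$$P(\rho_i)-\vartheta\le\mathcal C(Z)-\mathcal C(Z')\le\Big(1-\min_{H(x_i,\rho_i,0)}v'\Big)\operatorname{cap}(\rho_i)+o(1).$$
By the choice of $\vartheta$, this excludes $\rho_i\in\{\frac12,2\}$. If $d(x_i,x_j)=L$ for some $j$, then the minimum is at least $c(L+3)$ by (F2). In view of (8), this is also excluded.

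**The holes are uniformly dense in $Q$.** By (F3), fix $\ell\ge L$ with the following property. If $x_0$ is at distance at least $\ell$ from all centres, then $v_{Z,\varphi}\le\vartheta/(4\operatorname{cap}(1))$ on $B(x_0,3)$, for all shapes $\varphi$.

Suppose such a point $x_0$ lies in $Q$, and put $Z^+=Z\cup\{(x_0,1)\}$. Apply the lower bound in (7) with the shapes $\varphi(Z^+)$. Then apply (14) separately to the old holes and to the new one, and use (F1). This gives
$$\mathcal C(Z^+)\ge\mathcal C(Z)+\operatorname{cap}(1)-\vartheta/2-o(1)>\mathcal C(Z)+P(1)-\vartheta,$$
contradicting maximality. So every point of $Q$ lies within $\ell$ of a centre. By (F2),
$$v\ge c_0:=c(\ell)\quad\text{on }Q, \tag{15}$$
where $c_0$ is independent of $\tau$ and $Q$.

**The Neumann condition holds when $x_i$ is interior to $Q$.** Since $\Pi q_i=0$, we have $q_i=a+\langle e,\theta\rangle$ for a number $a$ and a vector $e$. The derivatives of $\Phi$ in $\rho_i$ and $x_i$ vanish. Since $\varphi(Z)$ is critical, these derivatives may be computed with the shapes held fixed.

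Varying $\rho_i$ and using (6) gives
$$\int q_i(1+n\varphi_i)\,d\theta=\omega s(1)^2 .$$
As $\varphi_i$ is orthogonal to harmonics of degree at most $1$, it follows that $a=s(1)^2$.

Next move $x_i$ with velocity $e$, carrying $\varphi_i$ by parallel transport. The volume of the hole is constant, so $\int_{\partial H_i}V=0$. Also
$$V\,d\mathrm{area}=\rho_i^{n-1}\big(\langle e,\theta\rangle+o(1)|e|\big)\,d\theta\qquad\text{as }\sigma,\tau\to0 .$$
Therefore
$$0=\int_{\partial H_i}q_iV=\rho_i^{n-1}\big(\omega/n+o(1)\big)|e|^2 .$$
Since $\sigma$ and $\tau$ are small, $e=0$. Thus $|\nabla v|=s(1)$ on $\partial H_i$, with the same constant for each such hole.

### 4.5 Conclusion

Fix a small $\tau$ with $\tau^{-2}c_0\ge\lambda$, and let $Q$ exhaust $M$. The centres are $L$-separated, and the shapes and pulled-back potentials have uniform local $C^{2,1/2}$ bounds. A diagonal subsequence therefore converges locally, in $C^2$ up to the boundary.

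The limit is a nonempty, locally finite family of disjoint holes. Its complement $\Omega$ is connected because $n\ge2$. The limit function satisfies $\Delta v=v$ and $c_0\le v\le1$ in $\Omega$, with $v=1$ and $|\nabla v|=s(1)$ on $\partial\Omega$. Since $\Delta v>0$, we have $v<1$ in $\Omega$.

Return to the original metric and put $u=1-v$. Then
$$-\Delta u=\tau^{-2}(1-u)\ge\tau^{-2}c_0\ge\lambda u\quad\text{in }\Omega,$$
so $-\Delta u=f(u)$. On $\partial\Omega$ we have $u=0$ and $\partial_\nu u=-s(1)/\tau$.

Every point of $M$ lies within $6\tau$ of $\Omega$. Hence $\partial_\infty\Omega=\partial_\infty M$ when $M$ is a Hadamard manifold. ∎

## 5. Proof of Theorem 3

We use the Alexandrov–Serrin reflection principle [Se] in the following hyperbolic form [EM, §§3.2–3.3].

> Let $\Omega\subset\mathbb H^n$ be an unbounded $f$-extremal domain. Let $U$ be an open half-space with $\partial_\infty U\cap\partial_\infty\Omega=\emptyset$, and let $\iota$ be the reflection in $\partial U$. Then $\iota(\Omega\cap U)\subset\Omega$, and $u\circ\iota\ge u$ on $\Omega\cap U$.

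(Hyperplanes sweeping out $U$ cut off bounded caps. If the moving plane procedure stopped before reaching $\partial U$, then $\Omega$ would be symmetric in one of these hyperplanes, and hence bounded.)

Let $p\ne q$ satisfy the hypothesis of the theorem, and put $U=\{x:d(x,p)<d(x,q)\}$. The interior of $\partial_\infty U$ is $\{\xi:b_\xi(p)<b_\xi(q)\}$, which misses $\partial_\infty\Omega$. Translate $U$ into itself by a small distance $t>0$ along the line $pq$. The reflection principle applies to the translate and gives $u(\iota_tp)\ge u(p)$. Letting $t\to0$ gives $u(q)\ge u(p)$.

Now assume $f(t)\ge\lambda t$ with $\lambda>(n-1)^2/4$. Since $\lambda_1(\Omega)\ge\lambda$, the domain contains no closed ball of radius $R_\lambda$. If $\partial_\infty\Omega$ were a single point, the first part would put a horoball inside $\Omega$. So $\partial_\infty\Omega$ has at least two points, and its closed convex hull in $\mathbb H^n$ is nonempty.

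Let $p\in\Omega$ be at distance $D>0$ from the hull, with nearest point $z$. For each $\xi\in\partial_\infty\Omega$, the angle $\alpha$ at $z$ between $p$ and $\xi$ is at least $\pi/2$. Hence
$$e^{b_\xi(p)-b_\xi(z)}=\cosh D-\sinh D\cos\alpha\ge\cosh D .$$
Every $q$ with $d(q,z)\le\log\cosh D$ therefore satisfies $b_\xi(q)\le b_\xi(p)$ for all such $\xi$. By the first part, $u(q)\ge u(p)>0$. So $\Omega$ contains a closed ball of radius $\log\cosh D$, and $\log\cosh D<R_\lambda$. ∎
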